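\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\bRic}{biRic}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}

\begin{document}

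\title[Homological systoles and intermediate curvature]{Homological $k$-systole and intermediate curvature: the optimal range of dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs $(k,c)$ for which the sharp bound on the homological $k$-systole, modeled on $\Sp^k\times\T^c$, holds for $(k+c)$-manifolds with positive intermediate curvature. It holds for closed manifolds exactly when $(k-3)(c-1)\le2$, and for complete non-compact manifolds exactly when $(k-3)c\le1$. The equality case is rigid throughout both ranges, and no regularity hypothesis is made. In particular, the bi-Ricci systolic inequality of Chu--Lee--Zhu extends to complete manifolds up to dimension five, and fails for them in every higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be an oriented Riemannian manifold. Its \emph{homological $k$-systole} $\sys_k(M,g)$ is the infimum of the volumes of closed oriented immersed $k$-dimensional submanifolds which are non-zero in $H_k(M)$. All coefficients are integers unless stated otherwise. In codimension one, embedded hypersurfaces and integral cycles give the same infimum in each class: smooth the cycle to a circle-valued map and apply the coarea formula.

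Sharp upper bounds for such quantities go back to Bray--Brendle--Neves \cite{BBN}, who treated minimizing spheres in closed three-manifolds of positive scalar curvature; see also Stern \cite{Stern}. Zhu extended their theorem to higher codimension up to dimension seven \cite{Zhu20}, and to complete three-manifolds \cite{Zhu23}. For hypersurfaces the appropriate curvature is the bi-Ricci curvature of Shen--Ye \cite{SY}. Chu--Lee--Zhu \cite{CLZ} showed that a closed oriented $M^{n+1}$ with $H_n(M)\ne0$ and $\bRic\ge n-1$ satisfies $\sys_n\le|\Sp^n|$, with equality only for quotients of $\Sp^n\times\R$. They assumed that minimizing hypersurfaces are smooth for generic metrics. Zhu \cite[Theorem 3.1]{Zhu26} has since proved a volume comparison on singular hypersurfaces, which gives their inequality without this assumption.

All these results concern one family of curvatures. Fix $k\ge2$. For a $(k-1)$-plane $P$ tangent to a Riemannian manifold $X$, with orthonormal basis $\{e_i\}$, put
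\[
\cC_X(P)=\tfrac12R_X-\sum_{i<j}\sec(e_i,e_j),\qquad \cC_X(x)=\min_{P\subset T_xX}\cC_X(P).
\]
If $\dim X=k+c$, this is the $(c+1)$-intermediate curvature of Brendle--Hirsch--Johne \cite{BHJ}. It is the Ricci curvature for $c=0$, the bi-Ricci curvature for $c=1$, and half the scalar curvature for $k=2$. On $\Sp^k\times\R^c$ it equals $k-1$, and this value is attained at every $P\subset T\Sp^k$.

For $c\ge1$ we impose the following topological condition on $M^{k+c}$: there are $\sigma\in H_{k+c-1}(M)$ and $\alpha_2,\dots,\alpha_c\in H^1(M)$ such that
\begin{equation}\label{top}
\tau:=\sigma\frown(\alpha_2\smile\dots\smile\alpha_c)\ne0\quad\text{in }H_k(M).
\end{equation}
For $c=1$ this says only that $H_k(M)\ne0$. It also holds when $M$ is closed and maps to some $E^k\times\T^c$ with non-zero degree. In the latter situation Chen--Hong \cite{CH} proved $\sys_k\le|\Sp^k|$ for $\cC_M\ge k-1$ and $k+c\le7$. They obtained rigidity except for $(k,c)=(5,2)$ and $(4,3)$, which they left as an open question.

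Our main theorem covers every case in which the inequality is true.

\begin{thm}\label{main}
Let $k\ge2$ and $c\ge1$. Let $(M^{k+c},g)$ be a complete, connected, oriented Riemannian manifold satisfying \eqref{top} and $\cC_M\ge k-1$. Assume that
\begin{itemize}
\item[(a)] $M$ is closed and $(k-3)(c-1)\le2$, or
\item[(b)] $M$ is non-compact and $(k-3)c\le1$.
\end{itemize}
Then
\[
\sys_k(M,g)\le|\Sp^k|.
\]
Moreover, either $M$ is isometrically covered by $\Sp^k\times\R^c$, or $\tau$ is a sum of classes of closed immersed submanifolds of volume less than $|\Sp^k|$. In particular, equality forces the first alternative.
\end{thm}

\begin{thm}\label{sharp}
Both ranges are optimal. If $(k-3)(c-1)>2$, there are closed oriented $(k+c)$-manifolds satisfying \eqref{top} and $\cC\ge k-1$ with arbitrarily large $k$-systole. If $(k-3)c\ge2$, there are complete non-compact ones.
\end{thm}

For $c=1$ we obtain the following.

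\begin{cor}
Let $(M^{n+1},g)$, $n\ge2$, be complete, connected and oriented, with $H_n(M)\ne0$ and $\bRic\ge n-1$. If $M$ is closed or $n\le4$, then $\sys_n(M,g)\le|\Sp^n|$, with equality only if $M$ is isometrically covered by $\Sp^n\times\R$. For every $n\ge5$, the manifold $\Sp^1\times\Sp^{n-1}\times\R$ has complete metrics with $\bRic\ge n-1$ and arbitrarily large $n$-systole.
\end{cor}

Range (a) consists of the infinite families $c=1$, $k=2$, $k=3$ and the pairs $(4,2)$, $(4,3)$, $(5,2)$. Range (b) consists of the families $k=2$, $k=3$ and the pair $(4,1)$. Beyond the works above, Theorem \ref{main} adds the families $k=2,3$ in all dimensions, the two rigidity cases asked for in \cite{CH}, and the non-compact case in dimensions above three. We claim no novelty for closed $M$ with $c=1$, and include a short proof for completeness. The closed examples in Theorem \ref{sharp} are essentially those of Xu \cite{Xu}. The new part of that theorem is the non-compact construction for the pairs in range (a).

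We use the weighted slicing of \cite{BHJ,CH} and the volume comparison of Antonelli--Xu \cite{AX}. Rigidity comes from a foliation as in \cite{BBN}, together with a Gronwall argument which needs no strict algebraic inequality. The main difficulty is to keep slicing after a singular slice has appeared. For scalar curvature this was achieved by Brendle--Wang \cite{BW}; see also \cite{BHHSZ,BZ,Bi}. We borrow from \cite{BW} the idea of shielding the singular set with a superharmonic function, and from Gromov's cube inequality \cite{Gr} the shape of the induction. We make no conformal change of the metric. Instead, a Hardy inequality pays for one barrier in each remaining direction, and this works for $k=3$ as well as for $k=2$. In the non-compact case we combine the $\mu$-bubbles of \cite{Zhu23} with the method of forcing a minimizer through a given ball \cite{Liu,CEM,APX}.

Section \ref{s2} proves case (a) of Theorem \ref{main} in dimensions at most seven, and Section \ref{s3} removes this restriction. Section \ref{s4} proves case (b), and Section \ref{s5} proves Theorem \ref{sharp}. A curvature computation is deferred to Appendix \ref{app}.

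\section{Proof of Theorem \ref{main} (a) when $k+c\le7$}\label{s2}

\subsection{Preliminaries}
If $M$ is closed, let $\alpha_1$ be the Poincar\'e dual of $\sigma$. Let $\cN\subset H_k(M)$ be the subgroup generated by closed immersed submanifolds of volume less than $|\Sp^k|$. Consider a compactly supported cycle $T$ of dimension $k+c-j$, lying in $M$ or in a manifold immersed in $M$. We call $T$ \emph{essential} if its class in $M$ satisfies
\[
[T]\frown(\alpha_{j+1}\smile\dots\smile\alpha_c)\notin\cN.
\]
If a sum is essential, then so is one of its terms. An essential closed $k$-manifold has volume at least $|\Sp^k|$.

If $\tau\in\cN$, then $\sys_k(M,g)<|\Sp^k|$ and Theorem \ref{main} holds. So we assume $\tau\notin\cN$ throughout Sections \ref{s2}--\ref{s4}. We must show that $M$ is covered by $\Sp^k\times\R^c$ and that $\sys_k(M,g)\le|\Sp^k|$.

For a smooth function $\psi$ on $X$, write
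\[
\cD^X_a\psi=-\Delta_X\psi-a|\nabla_X\psi|^2,\qquad a_j=\frac12+\frac1{2j}\quad(j>0).
\]
When $j=0$ we always take $\psi=0$ and omit the terms containing $a_0$.

\begin{thm}[{\cite[Theorem 1]{AX}}]\label{AX}
Let $X^k$ be closed and connected. Suppose $\cC_X+\cD^X_a\psi\ge(k-1)\lambda>0$, where $a>0$ and $a\ge\frac{k-2}{k-1}$. Then $|X|\le\lambda^{-k/2}|\Sp^k|$. If equality holds, then $\psi$ is constant and $X$ is a round sphere.
\end{thm}

For $k\ge3$ this is the cited result with $\gamma=1/a$ and $u=e^{a\psi}$. For $k=2$ it follows from the Gauss--Bonnet formula.

Let $\Sigma\subset X$ be a hypersurface with unit normal $\nu$, second fundamental form $A$ and mean curvature $H=\operatorname{div}\nu$. Put
\[
h=H+\psi_\nu,\qquad V=|A|^2+\Ric_X(\nu,\nu)-\nabla^2\psi(\nu,\nu).
\]
Under a normal variation with speed $\vp$, the weighted area $\int_\Sigma e^\psi$ has derivative $\int_\Sigma h\vp e^\psi$, and $h$ has derivative
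\[
\cL\vp=-\Delta_\Sigma\vp-\langle\nabla_\Sigma\psi,\nabla_\Sigma\vp\rangle-V\vp.
\]
We use two standard facts from geometric measure theory \cite{Simon,Maggi}.

\smallskip\noindent(G1) Let $T$ be a $d$-dimensional integral cycle of codimension one which minimizes weighted area, locally or in its homology class. Its singular set has Hausdorff dimension at most $d-7$. Each component of its support has connected regular part $\Sigma$ \cite{Il}, and $\Sigma$ is itself a minimizing cycle. If $|A|$ is bounded on $\Sigma$ near a point of $\overline\Sigma$, then that point is regular, because its tangent cones are flat.

\smallskip\noindent(G2) Let $f$ be smooth, with $\{|f|\le T\}$ compact and $\pm T$ regular values. Let $h$ be smooth on $\{|f|<T\}$, with $h\to\mp\infty$ as $f\to\pm T$. Then
\[
\int_{\partial^*\Omega}e^\psi-\int(\chi_\Omega-\chi_{\{f<0\}})he^\psi
\]
has a minimizer among sets with $\Omega\triangle\{f<0\}\Subset\{|f|<T\}$; see \cite{Gr} and \cite[Proposition 12]{CL}. We call it a \emph{$\mu$-bubble}. The singular set of $\partial\Omega$ obeys the dimension bound in (G1). On the regular part $\Sigma$ we have $H+\psi_\nu=h$ and
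\begin{equation}\label{stab}
\cJ(\vp):=\int_\Sigma e^\psi\big(|\nabla\vp|^2-(V+\partial_\nu h)\vp^2\big)\ge0,\qquad\vp\in C_c^\infty(\Sigma).
\end{equation}
The minimizers in (G1) satisfy \eqref{stab} with $h=0$.

\smallskip
The next lemma is a form of the computations in \cite{BHJ,CH}.

\begin{lma}\label{gauss}
Let $\dim\Sigma=k-1+m$ with $m\ge1$, and let $P\subset T\Sigma$ be a $(k-1)$-plane. Let $A_P$ be the restriction of $A$ to $P$, and $y=\tr A_P$. Then
\begin{equation}\label{id}
\cC_\Sigma(P)+\cD_a^\Sigma\psi+V=\cC_X(P)+\cD_a^X\psi+Q(P),
\end{equation}
where $2Q(P)=h^2+(2a-1)\psi_\nu^2+|A|^2+|A_P|^2-y^2$. Moreover:
\begin{itemize}
\item[(i)] if $k\le3$ and $a=\frac12$, then $Q(P)\ge\frac12h^2$;
\item[(ii)] if $a=a_j$ for a real number $j\ge0$, then
\[
2Q(P)\ge h^2+\frac{(h-y)^2}{j+m}-\frac{k-3}{k-1}y^2,
\]
and equality implies $A=\frac y{k-1}I_P\oplus\frac{h-y}{j+m}I_{P^\perp}$.
\end{itemize}
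\end{lma}

\begin{proof}
The Gauss equation gives
\[
\cC_\Sigma(P)=\cC_X(P)-\Ric_X(\nu,\nu)+\tfrac12(H^2-|A|^2)-\tfrac12(y^2-|A_P|^2).
\]
Combining this with $\Delta_X\psi=\Delta_\Sigma\psi+H\psi_\nu+\nabla^2\psi(\nu,\nu)$ yields \eqref{id}. Next,
\[
|A|^2\ge|A_P|^2+\frac{(H-y)^2}m,\qquad|A_P|^2\ge\frac{y^2}{k-1},
\]
which proves (i). For (ii), use also $\psi_\nu^2/j+(H-y)^2/m\ge(h-y)^2/(j+m)$. The equality cases of these three inequalities give the stated form of $A$.
\end{proof}

\subsection{Systolic inequality and rigidity}
Theorem \ref{main} (a) is the case $j=0$, $X=M$ of the following statement.

\begin{prop}\label{induct}
Assume $(k-3)(c-1)\le2$ and $0\le j\le c$. Let $X^{k+c-j}$ be a closed, connected, oriented, essential manifold, isometrically immersed in $M$. Suppose that
\begin{equation}\label{adm}
\cC_X+\cD^X_{a_j}\psi\ge k-1.
\end{equation}
Then $\psi$ is constant, $X$ is isometrically covered by $\Sp^k\times\R^{c-j}$, and $\sys_k(M,g)\le|\Sp^k|$. In particular, \eqref{adm} is an equality everywhere.
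\end{prop}

\begin{proof}
The hypothesis on $(k,c)$ is equivalent to $\frac{k-3}{k-1}\le\frac1c$, and also to $a_c\ge\frac{k-2}{k-1}$. So the case $j=c$ follows from Theorem \ref{AX}. Let $j<c$ and assume the proposition for $j+1$.

\emph{Step 1: a smooth minimizer.} Minimize weighted area in the class $[X]\frown\alpha_{j+1}$. By (G1), some component $\Sigma$ of the minimizer is essential and minimizes in its own class. It is smooth if $k+c\le7$. In higher dimensions it is smooth by Proposition \ref{smooth}, whose proof does not use the present proposition.

\emph{Step 2: infinitesimal rigidity.} On any two-sided hypersurface of $X$, let $\vp>0$ and $\psi'=\psi+\log\vp$. Since $a_{j+1}=1-\frac1{4a_j}$ (and $a_1=1$), identity \eqref{id} gives
\begin{equation}\label{descent}
\cC_\Sigma(P)+\cD^\Sigma_{a_{j+1}}\psi'\ge k-1+Q(P)+\frac{\cL\vp}\vp+a_j\Big|\nabla_\Sigma\psi-\frac{\nabla_\Sigma\psi'}{2a_j}\Big|^2.
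\end{equation}
Here $j+m=c$, so Lemma \ref{gauss} (ii) gives
\begin{equation}\label{Qlow}
2Q(P)\ge h^2+\frac{(h-y)^2-y^2}c\ge-2|hy|.
\end{equation}

Now let $\Sigma$ be any closed, connected, oriented, essential immersed hypersurface which minimizes weighted area in its class. Then $h=0$, and the first eigenfunction $\vp>0$ satisfies $\cL\vp\ge0$. By \eqref{descent}, \eqref{Qlow} and induction, $\psi'$ is constant, $\Sigma$ is covered by $\Sp^k\times\R^{c-j-1}$, and $\sys_k(M,g)\le|\Sp^k|$.

For every $P\subset T\Sp^k$, the left side of \eqref{descent} equals $k-1$. So the last three terms vanish. Thus $\psi$ and $\vp$ are constant on $\Sigma$, $V=0$, and $Q(P)=0$. By Lemma \ref{gauss} (ii),
\[
A=\tfrac y{k-1}I_P\oplus(-\tfrac yc)I_{P^\perp}\qquad\text{for all }P\subset T\Sp^k.
\]
Hence every vector in $T\Sp^k$ is an eigenvector of $A$, so $A$ is a multiple of the identity there. This forces $\frac y{k-1}=-\frac yc$, that is, $y=0$. We conclude that
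\begin{equation}\label{inf}
A=0,\qquad\nabla_X\psi=0,\qquad\cL=-\Delta_\Sigma\qquad\text{along }\Sigma.
\end{equation}

\emph{Step 3: local splitting.} By \eqref{inf} and the implicit function theorem, as in \cite{BBN}, there are normal graphs $\Sigma_t$ over $\Sigma=\Sigma_0$ with constant weighted mean curvature $h(t)$ and normal speed $\vp_t>0$. They satisfy $\cL\vp_t=h'(t)$.

For small $t$, the quantities $\vp_t$ and $|A|$ are uniformly bounded. Hence there is $C$ such that, if $h'(t)>C|h(t)|$, then \eqref{descent} and \eqref{Qlow} give strict inequality in \eqref{adm} on $\Sigma_t$, with $j+1$ in place of $j$. As $\Sigma_t$ is essential, induction rules this out. Therefore
\[
h'\le C|h|,\qquad h(0)=0.
\]
By Gronwall's inequality, $th(t)\le0$. So the weighted area of $\Sigma_t$ is at most that of $\Sigma$, and every $\Sigma_t$ is a minimizer. By Step 2, each $\Sigma_t$ satisfies \eqref{inf}. In particular $\vp_t$ is harmonic, hence constant. Thus the metric is a product near $\Sigma$, and $\psi$ is constant there.

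\emph{Step 4: global splitting.} Let $E:\Sigma\times\R\to X$ be the normal exponential map. Take the largest interval $I\ni0$ such that $E$ is a local isometry and $\psi\circ E$ is constant on $\Sigma\times I$. It is closed. For $t\in I$, the immersion $E(\cdot,t)$ is again an essential minimizer, so $I$ is open by Step 3. Hence $I=\R$ and $E$ is a Riemannian covering.
\end{proof}

\section{Proof of Theorem \ref{main} (a) in all dimensions}\label{s3}

It remains to prove the following.

\begin{prop}\label{smooth}
The essential minimizing component in Step 1 of Proposition \ref{induct} has no singular points.
\end{prop}

Let $\Sigma$ be its regular part and $S=\overline\Sigma\setminus\Sigma$. Suppose $S\ne\emptyset$. Then $k+c\ge8$, so either $c=1$ or $k\le3$. In both cases we will contradict the fact that $\Sigma$ is essential. The starting point is that a singularity produces a spectral gap.

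\begin{lma}\label{gap}
If $S\neq\emptyset$, then for each $\gamma>1$ there is $\mu>0$ such that
\[
\int_\Sigma e^\psi\big(\gamma|\nabla\vp|^2-V\vp^2\big)\ge\mu\int_\Sigma e^\psi\vp^2,\qquad\vp\in C^\infty_c(\Sigma).
\]
\end{lma}

\begin{proof}
Otherwise there are $\vp_i$ with $\int e^\psi\vp_i^2=1$, $\int|\nabla\vp_i|^2\to0$ and $\cJ(\vp_i)\to0$. By the Michael--Simon inequality \cite{MS}, they are bounded in $L^p$ for some $p>2$. Since $\Sigma$ is connected and has finite area, a subsequence converges in $H^1$ to a non-zero constant. The Cauchy--Schwarz inequality for the non-negative form $\cJ$ gives $\cJ(\vp_i,\zeta)\to0$ for each test function $\zeta$. Hence $V=0$. Then $|A|$ is bounded, contrary to (G1).
\end{proof}

\subsection{The case $c=1$}
The following comparison follows conformal geodesics, as in \cite{SY}. It is the argument of Wylie--Yeroshkin \cite{WY} in different variables; see also \cite{HW}.

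\begin{lma}\label{radial}
Let $(N^k,g)$ be connected, with $k\ge3$. Suppose that $\inf\psi>-\infty$, that $e^{2\psi}g$ is complete, and that $\cC_N+\cD^N_a\psi\ge(k-1)\lambda>0$ with $a=\frac{k-2}{k-1}$. Then $|N|_g\le\lambda^{-k/2}|\Sp^k|$.
\end{lma}

\begin{proof}
Normalize $\inf\psi=0$ and take polar coordinates for $e^{2\psi}g$ at a point $p$. The geodesic spheres move with $g$-normal speed $e^{-\psi}$. Let $l$ be $g$-arclength along a ray, and put $\beta=\frac{k-3}{k-1}$. Before the cut locus,
\begin{align*}
\frac{dh}{dl}=e^\psi\cL e^{-\psi}&=\Delta_N\psi-H\psi_\nu-|A|^2-\Ric(\nu,\nu)\\
&\le-(k-1)\lambda-\frac{h^2}{k-1}-\beta h\psi_\nu.
\end{align*}
Write the $g$-area element of the spheres as $e^{-\psi}y^{k-1}$, and let $ds=e^{-\beta\psi}dl$. Then $dy/dl=hy/(k-1)$, so
\[
y_{ss}\le-\lambda e^{2\beta\psi}y\le-\lambda y,\qquad y(0)=0,\qquad y_s(0)=e^{a\psi(p)}.
\]
The volume element is $e^{(\beta-1)\psi}y^{k-1}ds\le y^{k-1}ds$. Sturm comparison gives $|N|_g\le e^{(k-2)\psi(p)}\lambda^{-k/2}|\Sp^k|$. Let $\psi(p)\to0$.
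\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth} when $c=1$]
Here $j=0$, the weight is trivial, and $\cC_\Sigma+V\ge k-1$ by \eqref{id} and \eqref{Qlow}.

Since $\mathcal H^{k-4}(S)=0$, there are balls $B_{r_i}(x_i)$, with $x_i\in S$ and $\sum r_i^{k-4}<\infty$, which cover each point of $S$ infinitely often. Take cutoffs $\chi_i$ equal to one on $B_{2r_i}(x_i)$, supported in $B_{3r_i}(x_i)$, with $|\nabla\chi_i|\le2/r_i$. Set
\[
f=\Big(1+\sum_ir_i^{-2}\chi_i^2\Big)^{1/2}.
\]
The sum is locally finite on $\Sigma$, so $f$ is smooth there. The bound $|\Sigma\cap B_r|\le Cr^k$ shows that $f\in H^1(\Sigma)$ and that $S$ has zero capacity. Hence $f\in H^1_0(\Sigma)$. A curve tending to a point of $S$ crosses infinitely many annuli $B_{2r_i}\setminus B_{r_i}$, with $r_i\to0$, and each crossing has $f^2g$-length at least one. So $f^2g$ is complete on $\Sigma$.

Take $\gamma=\frac{k-1}{k-2}$ and $\mu$ from Lemma \ref{gap}. By that lemma, stability, and the lower bound for $V$, the form
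\[
\int_\Sigma\gamma|\nabla u|^2-(V+\tfrac\mu2)u^2
\]
defines an equivalent norm on $H^1_0(\Sigma)$. Minimize it over $\{u\ge f\}$. The minimizer satisfies $-\gamma\Delta u\ge(V+\frac\mu2)u$, and it lies in $W^{2,p}_{\rm loc}$ for all finite $p$ \cite[Chapter IV]{KS}. Mollifying with a partition of unity, we obtain a smooth $u\ge f/2$ with $-\gamma\Delta u\ge(V+\frac\mu4)u$.

Lemma \ref{radial} now applies to $\gamma\log u$ with some $\lambda>1$. It gives $|\Sigma|<|\Sp^k|$. After smoothing the cycle $\Sigma$ as in the introduction, we get $[\Sigma]\in\cN$, a contradiction.
\end{proof}

\subsection{The case $k\le3$}
In this subsection $k\le3$, $\cD=\cD_{1/2}$ and $I=[-\frac\pi2,\frac\pi2]$.

\begin{defn}
An \emph{$m$-box} is an oriented Riemannian $(k+m)$-manifold $Y$, possibly incomplete or disconnected, with smooth functions $\psi$, $W_1,\dots,W_m>0$ and a smooth map $\vt:Y\to\R^m$. We require that $\vt^{-1}(I^m)$ is compact and that, on this set,
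\begin{gather}
|\nabla\vt_i|<\tfrac12\sin^2\vt_i+W_i\cos^2\vt_i\qquad(1\le i\le m),\label{boxa}\\
\cC_Y+\cD^Y\psi>k-1+\textstyle\sum_iW_i.\label{boxb}
\end{gather}
The \emph{class} of the box is the class in $H_k(Y)$ of any regular fiber over the interior of $I^m$.
\end{defn}

After shrinking $Y$ to a relatively compact neighborhood of $\vt^{-1}(I^m)$, we may assume that both inequalities hold on $\overline Y$. The conditions and the class are then stable under $C^1$-small changes of $\vt$.

In the next two lemmas, $\Sigma^d$ is an oriented hypersurface in a Riemannian manifold $Y$. We assume that its mean curvature is bounded on compact subsets of $Y$, and that $S=\overline\Sigma\setminus\Sigma$ is closed with $\dim S\le d-7$. We write $\Delta_\psi=\Delta_\Sigma+\langle\nabla_\Sigma\psi,\nabla_\Sigma\,\cdot\,\rangle$.

\begin{lma}\label{barrier}
Let $K\subset S$ be compact, $U\subset Y$ a neighborhood of $K$, $\psi\in C^\infty(Y)$ and $\ve>0$. There are a smooth function $w\ge1$ and a Lipschitz function $b:Y\to[0,\pi)$ such that $b=0$ outside $U$, $b>\frac\pi2$ on $K$, and on $\Sigma$
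\[
\Delta_\psi w\le\ve,\qquad|\nabla_\Sigma b|\le\tfrac{17}{36}\sin^2b+\tfrac18|\nabla_\Sigma\log w|^2\cos^2b+\ve\quad\text{a.e.}
\]
\end{lma}

\begin{proof}
If $K=\emptyset$, take $w=1$ and $b=0$. Otherwise $d\ge7$. Let $\rho$ be the distance in $Y$ to a point of $K$. For small $\rho$ we have $\Delta_\psi\rho^2\ge2d-C\rho$ and $|\nabla_\Sigma\rho^2|\le2\rho$. So for all $r>0$,
\begin{equation}\label{super}
\Delta_\psi(\rho^2+r^2)^{-\frac{d-3}2}\le(d-3)(C\rho-1)(\rho^2+r^2)^{-\frac{d-1}2}.
\end{equation}
Fix $\ell_0>0$ so small that \eqref{super} is non-positive for $\rho\le3\ell_0$, the closed $3\ell_0$-neighborhood of $K$ is compact in $U$, and $\ve\ell_0<1$.

Define $\beta(s)=\ve s$ on $[0,\ell_0]$. Continue $\beta$ by the equation $\beta'=\frac14\sin^2\beta$ until it reaches $\frac{3\pi}4$, say at $s=L$, and keep it constant afterwards.

Let $\zeta$ be a cutoff equal to one on $[0,\ell_0]$ and zero on $[2\ell_0,\infty)$. As $\mathcal H^{d-6}(K)=0$, we can cover $K$ by finitely many balls $B_{r_i}(x_i)$ with $x_i\in K$, $2r_i<\ell_0$ and $\sum r_i^{d-6}$ as small as we wish. With $\rho_i=\dist(\cdot,x_i)$, put
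\[
w=1+5^{\frac{d-3}2}L^3\sum_ir_i^{d-6}\zeta(\rho_i)(\rho_i^2+r_i^2)^{-\frac{d-3}2}.
\]
By \eqref{super}, $\Delta_\psi w\le C(\ell_0,L)\sum r_i^{d-6}$, which we make at most $\ve$.

Let $\ell$ be the distance, in the metric $w^{2/3}g$, from $\{\dist(\cdot,K)\ge3\ell_0\}$. Then $w=1$ where $\ell\le\ell_0$. Since $w^{1/3}\ge L/r_i$ on $B_{2r_i}(x_i)$, we have $\ell\ge L$ on $K$. Writing $\beta$ for $\beta(\ell)$, set
\[
b=\arg\big(\cos\beta+\sqrt{-1}\,w^{1/3}\sin\beta\big)\in[0,\pi).
\]
Then $b=0$ outside $U$, $b>\frac\pi2$ on $K$, and
\[
db=\tfrac13\sin b\cos b\,d\log w+\frac{w^{1/3}\beta'\,d\ell}{\cos^2\beta+w^{2/3}\sin^2\beta}.
\]
On $\Sigma$, the first term has norm at most $\frac29\sin^2b+\frac18|\nabla_\Sigma\log w|^2\cos^2b$. Since $|d\ell|\le w^{1/3}$, the second has norm at most $\ve$ where $\ell\le\ell_0$, and at most $\frac14\sin^2b$ elsewhere.
\end{proof}

\begin{lma}\label{excise}
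Let $d=k+m$. Let $\psi$, $W_i>0$ and $\vt:Y\to\R^m$ be smooth and satisfy \eqref{boxa} on $Y$. Suppose that $Z=\overline\Sigma\cap\vt^{-1}(I^m)$ is compact, that $0$ is a regular value of $\vt|_\Sigma$, and that $0\notin\vt(S)$. Suppose also that, for some $\mu>0$ and all $\vp\in C_c^\infty(\Sigma)$,
\begin{equation}\label{form}
\int_\Sigma e^\psi\Big(\tfrac32|\nabla\vp|^2+\big(\cC_\Sigma+\cD^\Sigma\psi-(k-1)-\textstyle\sum_iW_i-\mu\big)\vp^2\Big)\ge0.
\end{equation}
Then an open subset of $\Sigma$ is an $m$-box with class $[\Sigma\cap\vt^{-1}(0)]$.
\end{lma}

\begin{proof}
Fix an open set $U\Subset Y$ containing $Z$. For small $\delta>0$, the compact sets $K_i=S\cap Z\cap\{|\vt_i|\ge2\delta\}$ cover $S\cap Z$. Choose $\ve>0$ with $m\ve\le\mu$, $2\ve<\frac1{36}$ and $2\ve<\min_{\overline U}W_i$ for all $i$. For $i=1,\dots,m$ in turn, apply Lemma \ref{barrier} to $K_i$, the neighborhood $U\cap\{|\vt_i|>\delta\}$, and the smooth weight $\psi+\log(w_1\cdots w_{i-1})$. This gives $w_i$ and $b_i$. Put
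\[
\tilde W_i=W_i+\tfrac18|\nabla_\Sigma\log w_i|^2,\qquad\tilde\vt_i=\sgn(\vt_i)\max\{|\vt_i|,b_i\}.
\]

On $\Sigma\cap U$, both $\vt_i$ and $\pm b_i$ satisfy \eqref{boxa} with $\tilde W_i$ and a uniform margin. So the Lipschitz function $\tilde\vt_i$ does too. The map $\tilde\vt$ has the same zero set as $\vt$, and agrees with $\vt$ near it. The set $\overline\Sigma\cap\tilde\vt^{-1}(I^m)$ is closed in $Z$ and misses every $K_i$. It is therefore a compact subset of $\Sigma$. Let $Y'\Subset\Sigma\cap U$ be a smooth open set containing it. After mollifying $\tilde\vt$ on $Y'$, we have all the properties of a box, with the required class, except \eqref{boxb}.

To obtain \eqref{boxb}, use the identity
\begin{multline*}
\int_\Sigma e^\psi|\nabla\vp|^2=\int_\Sigma e^\psi w\,|\nabla(w^{-1/2}\vp)|^2\\
+\int_\Sigma e^\psi\Big(\frac14|\nabla\log w|^2-\frac{\Delta_\psi w}{2w}\Big)\vp^2.
\end{multline*}
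The first term on the right has the same form as the left side, with weight $\psi+\log w$. So we can apply the identity to $w_1,\dots,w_m$ in turn, which gives
\[
\int_\Sigma e^\psi|\nabla\vp|^2\ge\int_\Sigma e^\psi\Big(\frac14\sum_i|\nabla\log w_i|^2-\frac{m\ve}2\Big)\vp^2.
\]
Add half of this to \eqref{form}. With $q=\cC_\Sigma+\cD^\Sigma\psi-(k-1)-\sum\tilde W_i$, we get
\[
\int_\Sigma e^\psi\big(2|\nabla\vp|^2+(q-\tfrac\mu2)\vp^2\big)\ge0.
\]
Choose a smooth $q'$ with $q-\frac\mu2\le q'<q$. On each component of $Y'$, let $u>0$ be the first Dirichlet eigenfunction of $-2\Delta_\psi+q'$. Then
\[
\cD^\Sigma(\psi+2\log u)=\cD^\Sigma\psi-\frac{2\Delta_\psi u}u>\cD^\Sigma\psi-q.
\]
This is \eqref{boxb} for the weight $\psi+2\log u$ and the functions $\tilde W_i$.
\end{proof}

\begin{prop}\label{box}
The class of an $m$-box is a sum of classes of closed submanifolds of volume less than $|\Sp^k|$.
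\end{prop}

\begin{proof}
For $m=0$, the manifold $Y$ is closed and Theorem \ref{AX} applies, since $\frac12\ge\frac{k-2}{k-1}$. Let $m\ge1$ and write $\vt=(\vt_1,\vt')$. We may assume that $Y$ is the interior of a compact manifold with boundary on which \eqref{boxa} and \eqref{boxb} hold. Extend the metric, $\psi$ and $\vt_1$ smoothly to the double. After adding a small constant to $\vt_1$, we may assume that $\pm\frac\pi2$ are regular values.

Let $\Omega$ be a $\mu$-bubble in the double, with $f=\vt_1$ and $h=-\tan\vt_1$. Let $\Sigma$ and $S$ be the regular and singular parts of $\partial\Omega\cap Y$. On $Y\cap\{|\vt_1|<\frac\pi2\}$, inequality \eqref{boxa} says that $|\nabla h|<\frac12h^2+W_1$. Together with Lemma \ref{gauss} (i) and \eqref{boxb}, this gives, for some $\mu>0$,
\[
\cC_\Sigma+\cD^\Sigma\psi+V+\partial_\nu h\ge k-1+\textstyle\sum_{i\ge2}W_i+\mu.
\]
So \eqref{stab} implies \eqref{form} for $W_2,\dots,W_m$.

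The set $\overline\Sigma\cap\{\vt'\in I^{m-1}\}$ equals $\partial\Omega\cap\vt^{-1}(I^m)$, so it is compact. Either $S=\emptyset$ or $\dim S\le k+m-8<m-1$. After a small translation of $\vt'$, we may therefore assume that $0\notin\vt'(S)$, and that $0$ is a regular value of $\vt'$ and of $\vt'|_\Sigma$. For a generic $z$ slightly larger than $-\frac\pi2$, the compact manifold $\overline\Omega\cap\{\vt_1\ge z,\ \vt'=0\}$ is a homology from $\vt^{-1}(z,0)$ to $\Sigma\cap\{\vt'=0\}$. Lemma \ref{excise} thus produces an $(m-1)$-box with the same class, and induction finishes the proof.
\end{proof}

\begin{prop}\label{spec}
Let $k\le3$, and let $X$ be an oriented manifold isometrically immersed in $M$. Let $\Sigma^d$ be the regular part of a compact essential cycle of codimension one and multiplicity one in $X$. Suppose that $\Sigma$ has bounded mean curvature and that the singular set $S$ has dimension at most $d-7$. Then for every $\psi\in C^\infty(X)$ and $\mu>0$ there is $\vp\in C_c^\infty(\Sigma)$ with
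\begin{equation}\label{neg}
\int_\Sigma e^\psi\Big(\tfrac32|\nabla\vp|^2+\big(\cC_\Sigma+\cD^\Sigma\psi-(k-1)-\mu\big)\vp^2\Big)<0.
\end{equation}
\end{prop}

\begin{proof}
Suppose not, and write $d=k+m$. Represent $\alpha_{c-m+1},\dots,\alpha_c$ by a smooth map $\theta:X\to\T^m=\R^m/\Z^m$. Since $S$ is empty or $\dim S<m$, we may assume that $0\notin\theta(S)$ and that $0$ is a regular value of $\theta|_\Sigma$. The closed manifold $\Sigma\cap\theta^{-1}(0)$ is then essential.

Let $X'\Subset X$ be a neighborhood of $\overline\Sigma$, and consider its covering
\[
Y=\{(x,t)\in X'\times\R^m:\theta(x)=t\bmod\Z^m\}.
\]
The form in \eqref{neg} is also non-negative on the preimage of $\Sigma$. Indeed, given a test function upstairs, test downstairs with the square root of the sum of its squares over each fiber. Take constants $W_i>0$ with $\sum W_i\le\mu/2$, and let $\vt=\delta t$ with $\delta$ so small that \eqref{boxa} holds. Lemma \ref{excise} and Proposition \ref{box} give $[\Sigma\cap\theta^{-1}(0)]\in\cN$, a contradiction.
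\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth} when $k\le3$]
Since $a_j\ge\frac12$, inequality \eqref{adm} and Lemma \ref{gauss} (i) give $\cC_\Sigma+\cD^\Sigma\psi+V\ge k-1$. Lemma \ref{gap} with $\gamma=\frac32$ then contradicts Proposition \ref{spec}.
\end{proof}

This completes the proof of Proposition \ref{induct}, and of Theorem \ref{main} (a).

\section{Proof of Theorem \ref{main} (b)}\label{s4}

Now $M$ is non-compact, and either $k\le3$ or $(k,c)=(4,1)$. In the latter case, the conclusion of Proposition \ref{spec} with $\psi=0$ still holds for closed essential hypersurfaces of $M$ and its coverings. Indeed, if it failed, a first eigenfunction and Theorem \ref{AX} with $a=\frac23$ would make every component smaller than $|\Sp^4|$.

Represent $\sigma$ by a closed embedded hypersurface, and choose an essential component $\Gamma$. If $\Gamma$ separates $M$, let $\hat M=M$. Otherwise let $\hat M$ be the infinite cyclic covering dual to $\Gamma$, and lift $\Gamma$ to it. As $[\Gamma]\ne0$, both sides of $\Gamma$ in $\hat M$ are non-compact. So there is a smooth proper surjection $f:\hat M\to\R$ with $|\nabla f|\le1$, having $\Gamma$ as its regular zero set.

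Let $P_0$ be the infimum of $\Per(\Omega)$ over sets with $\Omega\triangle\{f<0\}$ relatively compact. Let $\cM$ be the set of $L^1_{\rm loc}$-limits of minimizing sequences. Its members minimize perimeter locally and have perimeter at most $P_0$. The set $\cM$ is compact in $L^1_{\rm loc}$. It is closed under intersection, because
\[
\Per(\Omega\cap\Omega')+\Per(\Omega\cup\Omega')\le\Per(\Omega)+\Per(\Omega').
\]
A \emph{leaf} is a component of $\partial\Omega$, for some $\Omega\in\cM$, which is smooth, totally geodesic and satisfies $\Ric(\nu,\nu)=0$. Leaves are complete and two-sided, and have area at most $P_0$.

\begin{lma}\label{capture}
The closure of every ball $B=B_r(p)$ in $\hat M$ meets a leaf.
\end{lma}

\begin{proof}
\emph{Step 1: the $\mu$-bubbles.} Let $K=\overline{B_{2r}(p)}\cup\{|f|\le1\}$. There is $v\in C_c^\infty(\hat M)$ with $\Delta v\ge0$ outside $B$ and $\Delta v>0$ on $K\setminus B$. To construct it, solve $(1-\Delta)G=\beta$ with zero boundary values on a smooth bounded connected domain containing $K$, where $\beta\ge0$ is a bump function in $B$. Then take $v=\Phi(G)$, where $\Phi$ is convex, vanishes near zero, and has $\Phi'>0$ on $[\min_KG,\infty)$.

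We use Lemma \ref{gauss} (ii) with $j=\frac12$, $a=\frac32$ and $m=c$. Since $\frac{k-3}{k-1}<\frac1{c+3/2}$, its right side is positive definite in $(h,y)$. By the equality statement, $Q(P)$ is positive definite in $(A,\psi_\nu)$. Hence there is $\kappa>0$ with
\[
Q(P)\ge\kappa(|A|^2+h^2).
\]

Let $t_i\downarrow0$, and let $\chi$ be a smooth non-decreasing odd function which vanishes near zero and equals one on $[1,\infty)$. Put
\[
\psi_i=\tfrac23\log(1-t_iv),\qquad h_i=-\frac{2\chi(f)}{\kappa(T_i-|f|)}.
\]
Here $\pm T_i$ are regular values of $f$, and $T_i\to\infty$ so fast that $|\nabla h_i|\le t_i^2$ on $K$. Outside $K$ we have $|\nabla h_i|\le\frac\kappa2h_i^2$. Also $\cD_{3/2}\psi_i=\frac23t_i\Delta v/(1-t_iv)$. Hence, for large $i$, the function $U_i=\cD_{3/2}\psi_i+\kappa h_i^2-|\nabla h_i|$ satisfies
\begin{equation}\label{Ui}
U_i>0\text{ outside }B,\quad U_i\ge t_i/C\text{ on }K\setminus B,\quad U_i\ge-Ct_i\text{ on }B.
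\end{equation}

Let $\Omega_i$ be a $\mu$-bubble for $(\psi_i,h_i)$, and let $\Sigma_i$ be the regular part of its boundary. The bulk term of the functional is non-negative, $\psi_i\to0$ uniformly, and $h_i\to0$ locally. Comparison with fixed competitors therefore gives $\Per(\Omega_i)\to P_0$. After passing to a subsequence, $\Omega_i\to\Omega\in\cM$. The $\Omega_i$ are uniformly almost minimizing on compact sets. So their perimeter measures converge, and $\Sigma_i\to\partial\Omega$ smoothly with multiplicity one near regular points.

\emph{Step 2: test functions.} Insert \eqref{id} in \eqref{stab} and integrate $\Delta_{\Sigma_i}\psi_i$ by parts. Using
\[
\vp\langle\nabla\vp,\nabla\psi_i\rangle-\tfrac54\vp^2|\nabla\psi_i|^2\le\tfrac15|\nabla\vp|^2,
\]
we obtain for the stability form $\cJ_i$ of $\Sigma_i$
\[
\cJ_i(e^{-\psi_i/2}\vp)\le\int_{\Sigma_i}\tfrac65|\nabla\vp|^2+\big(\cC_{\Sigma_i}-(k-1)-\kappa|A|^2-U_i\big)\vp^2.
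\]
The cycle $\partial\Omega_i$ is homologous to $\Gamma$, hence essential. Choose $0<\mu_i\le t_i$ with $2\mu_i\le U_i$ on the compact set $\partial\Omega_i\setminus B$. Let $\vp_i$ satisfy \eqref{neg} with $\psi=0$ and $\mu=\mu_i$. Then \eqref{Ui} gives
\begin{multline*}
\cJ_i(e^{-\psi_i/2}\vp_i)+\int_{\Sigma_i}\big(\tfrac3{10}|\nabla\vp_i|^2+\kappa|A|^2\vp_i^2\big)+\frac{t_i}{2C}\int_{\Sigma_i\cap K\setminus B}\vp_i^2\\
<(C+1)t_i\int_{\Sigma_i\cap B}\vp_i^2.
\end{multline*}
Normalize the last integral to be one. Then the first two terms tend to zero, and $\vp_i$ is bounded in $L^2(\Sigma_i\cap K)$.

\emph{Step 3: the limit.} By the Michael--Simon inequality, $\vp_i$ is bounded in $L^s(\Sigma_i\cap B)$ for some $s>2$. So its $L^2$-mass cannot concentrate at the singular set of $\partial\Omega$, which has zero area. Hence there is a component $\Sigma$ of the regular part, meeting $\overline B$, on which a subsequence of $\vp_i$ converges in $H^1_{\rm loc}$ to a non-zero constant. The term containing $|A|^2$ shows that $A=0$ on $\Sigma$. The Cauchy--Schwarz inequality for $\cJ_i$, as in Lemma \ref{gap}, shows that $\Ric(\nu,\nu)=0$. By (G1), $\Sigma$ is a leaf.
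\end{proof}

\begin{lma}\label{parallel}
Every point lies on exactly one leaf, and the normal line field of the leaves is parallel.
\end{lma}

\begin{proof}
Suppose that two distinct leaves meet, and that they lie in $\partial\Omega$ and $\partial\Omega'$. Being complete and totally geodesic, they meet transversally. Then $\Omega\cap\Omega'\in\cM$ has a wedge point, which is impossible for a minimizer. So distinct leaves are disjoint.

Let $x_i\to p$, where $x_i$ lies on a leaf $\Sigma_i\subset\partial\Omega_i$. Along a subsequence, $\Omega_i\to\Omega\in\cM$, and the pointed leaves converge to a complete totally geodesic immersed hypersurface in $\partial\Omega$ with $\Ric(\nu,\nu)=0$. Its image meets the regular part of $\partial\Omega$ in a non-empty open and closed set. By (G1), the component $\Sigma$ of $\partial\Omega$ through $p$ is a leaf. With Lemma \ref{capture}, this shows that the leaves cover $\hat M$.

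Now take any sequence $x_i\to p$ with $x_i\notin\Sigma$. By Allard's theorem, along a subsequence $\Sigma_i$ contains the normal graph, passing through $x_i$, of a function $u_i\to0$. These functions are defined on connected domains exhausting $\Sigma$, and they have no zeros because leaves are disjoint. By the Harnack inequality and Schauder estimates, $u_i/u_i(p)$ subconverges locally smoothly to a positive Jacobi field, which is a positive harmonic function on $\Sigma$. It is constant, since $\Sigma$ is complete and has finite area.

Thus $|\nabla u_i|=o(|u_i|)$ near $p$. As $\Sigma$ is totally geodesic, the angle between the normal line at $x_i$ and the parallel transport of the normal line at $p$ is $o(\dist(x_i,p))$. The same holds for $x_i\in\Sigma$. So the line field is differentiable at every point with zero covariant derivative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b)]
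Fix a leaf $\Sigma$. By Lemma \ref{parallel}, the normal exponential map $E:\Sigma\times\R\to\hat M$ is a Riemannian covering which maps slices onto leaves.

Suppose that $E$ is not injective. Then $E(\Sigma\times\{t\})=\Sigma$ for some $t\ne0$. If the normal returns with the opposite sign, then the leaf $E(\Sigma\times\{t/2\})$ is one-sided, which is impossible. If it returns with the same sign, then $\hat M$ has finite volume. The coarea formula for $f$ then gives $P_0=0$, contradicting $|\Sigma|\le P_0$.

Hence $\hat M=\Sigma\times\R$. Since $\hat M$ has at least two ends, $\Sigma$ is closed. The class $[\Gamma]$ is a multiple of $[\Sigma]$, so $\Sigma$ is essential. By \eqref{id}, $\cC_\Sigma\ge k-1$. Proposition \ref{induct}, with $j=1$ and $\psi=0$, shows that $\Sigma$ is covered by $\Sp^k\times\R^{c-1}$ and that $\sys_k(M,g)\le|\Sp^k|$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s5}

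Put $q=k-1\ge3$ and $p=c-1$. Our examples are built from warped products $B^2\times\T^p\times\Sp^q$. By Lemma \ref{warp}, the essential requirement is a positive lower bound for $K_B+\cD^B_a\psi$, where $K_B$ is the Gauss curvature and
\begin{equation}\label{as}
a\ge a(s):=\frac12\Big(1+ps^2-\frac{q-2}q(1-ps)^2\Big)\quad\text{for some }s<0.
\end{equation}
If $g_B=dz^2+e^{2\xi(z)}dx^2$, $\psi=\psi(z)$ and $\eta=\xi'+\psi'$, then
\begin{equation}\label{ode}
K_B+\cD^B_a\psi=-\eta'-\eta^2+\eta\psi'-a\psi'^2.
\end{equation}

\subsection{The case $(k-3)(c-1)>2$}
Here $(q-2)(p+1)>q$, so $a:=a(-1)<0$. Take $\psi=-\cos z$ and $\eta=-\ve\sin z\cos z$. Then $\xi$ is periodic, and \eqref{ode} is at least $\ve\cos^2z+(|a|-3\ve)\sin^2z$. This is positive for small $\ve$. With $B=\T^2$, Lemma \ref{warp} and scaling give a metric with $\cC\ge k-1$ on $\T^{c+1}\times\Sp^q$, as in \cite{Xu}.

Pass to the covering which unwraps each circle $\ell$ times. Its $k$-th homology is torsion-free. Let $\omega_S$ be the volume form of $\Sp^q$ with integral one. A basis of the integral $k$-th cohomology is given by the forms $\ell^{-1}dx_i\wedge\omega_S$ and $\ell^{-k}dx_{i_1}\wedge\dots\wedge dx_{i_k}$, all of norm $O(1/\ell)$. Hence $\sys_k\ge\ell/C$.

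Unwrapping one circle completely gives $\R\times\T^c\times\Sp^q$. This covering is injective on homology, so the same bound holds for it. Both manifolds satisfy \eqref{top}.

\subsection{The remaining non-compact cases}
These are $c=1$ with $k\ge5$, and the pairs $(4,2)$, $(5,2)$, $(4,3)$. Thus $p\le2$ and $(q-2)(p+2)\ge q$, which gives $a(-\frac12)\le\frac14$. On $\R^2$ take
\[
g_0=dz^2+e^{z^2}dx^2,\qquad\psi_0=-z^2.
\]
The metric $g_0$ is complete, and \eqref{ode} equals $1$ for $a=\frac14$. A pair of this kind appears in \cite{Xu}. We glue four pieces of it into a cylinder.

By Clairaut's relation, the curves $dx/dz=\pm(e^{L^2}-e^{z^2})^{-1/2}$ are geodesics of $e^{2\psi_0}g_0$. They meet the lines $|z|=L$ tangentially. Let $\chi$ be a smooth odd function equal to one on $[\frac12,\infty)$, and put
\[
x_L(z)=-\int_0^z\chi(u)\big(e^{L^2}-e^{u^2}\big)^{-1/2}du\qquad(|z|\le L).
\]
Extend $x_L$ as a constant for $|z|\ge L$. The region $D=\{x\ge x_L(z)\}$ is bounded by a compact arc and by two rays in the line $x=x_L(L)$. Both of its interior angles are $\frac\pi2$.

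The arc is a geodesic of $e^{2\psi_0}g_0$ for $|z|\ge\frac12$. On $[-1,1]$ we have $x_L\to0$ smoothly as $L\to\infty$, so the geodesic curvature of the arc also tends to zero smoothly. We can therefore cancel it by adding to $\psi_0$ a $C^2$-small function, supported in $\{|z|,|x|<1\}$, with suitable normal derivative along the arc. Fix a large $L$, and call the resulting function $\psi$. The arc is now a geodesic of $\tilde g=e^{2\psi}g_0$, and $K+\cD_{1/4}\psi\ge\frac12$. In terms of $\tilde g$, this inequality reads
\begin{equation}\label{tilde}
\tilde K-\tfrac14|\tilde\nabla\psi|^2\ge\tfrac12e^{-2\psi}.
\end{equation}

Double $D$ along the two rays. The result is smooth, since $g_0$ and $\psi_0$ are invariant under reflection in that line. It is a half-cylinder whose boundary is a smooth closed $\tilde g$-geodesic. Let $\rho$ be the involution which exchanges the two copies of $D$.

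Double again along the closed geodesic, to get $B\cong\Sp^1\times\R$. Across this compact seam, $\tilde g$ is $C^2$ and $\psi$ is Lipschitz. Inequality \eqref{tilde} contains no second derivatives of $\psi$, and it is convex in $d\psi$. So we may mollify $\tilde g$ and $\psi$ near the seam, $\rho$-equivariantly, keeping \eqref{tilde} with $\frac14$ in place of $\frac12$ on the right.

Then $g_B=e^{-2\psi}\tilde g$ is complete and $K_B+\cD^B_{1/4}\psi\ge\frac14$. Outside a compact set, $\psi=-z^2$ and $|K_B|+|\nabla^2\psi|+|\nabla\psi|^2\le C(1+z^2)$. Lemma \ref{warp} and scaling give a complete metric with $\cC\ge k-1$ on $B\times\T^p\times\Sp^q$.

Let $\zeta(z)$ be a bump function in $(-1,1)$ with integral one. Define a $1$-form $\omega$ on $B$ as $\zeta(z)\,dz$ on two copies of $D$ which share their arc, and as zero on the other two. It is closed and bounded, it has period $\pm1$ on the seam, and $\psi$ is bounded on its support. So $\omega\wedge\omega_S$ is a closed $k$-form of bounded norm. Let $B_\ell$ be the $\ell$-fold covering of $B$, and $M_\ell=B_\ell\times\T^p\times\Sp^q$. It follows that
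\begin{equation}\label{calib}
\text{each non-zero multiple of $[\Sp^1\times\Sp^q]$ has mass at least $\ell/C$ in $M_\ell$,}
\end{equation}
where $\Sp^1$ is the seam of $B_\ell$. For $p=0$ this finishes the proof.

For $p=1,2$ we remove the other classes by taking a quotient. Let $\ell$ be even, and parametrize the seam by $u\in\R/\Z$. Composing a lift of $\rho$ with deck transformations gives commuting involutions $\rho_1,\rho_2$ of $B_\ell$, which act on the seam by $u\mapsto-u$ and $u\mapsto\frac12-u$. For $i\le p$, let $\gamma_i$ act on $M_\ell$ by $\rho_i$ on $B_\ell$, by $\theta_i\mapsto\theta_i+\frac12$ on $\T^p$, and by a fixed reflection on $\Sp^q$. These maps generate a free, isometric, orientation-preserving action of $(\Z/2)^p$.

The quotient $M$ is homotopy equivalent to the closed oriented hypersurface $\Gamma$ covered by $\Sp^1\times\T^p\times\Sp^q$. Hence $H_k(M)\cong H^p(\Gamma)$. Over $\R$, this group is spanned by $d\theta_1\wedge\dots\wedge d\theta_p$, because $du$ is anti-invariant and $q>p$. In particular, \eqref{top} holds with $\sigma=[\Gamma]$ and the classes $[2\,d\theta_i]$.

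The torsion of $H^p(\Gamma)$ is that of $H_{p-1}(\Gamma)$, which vanishes for $p=1$. For $p=2$, lift $\gamma_1,\gamma_2$ to the universal covering by the same formulas. Their squares and $(\gamma_2\gamma_1)^2$ generate the lattice $\Z^3$, so these two elements generate $\pi_1(\Gamma)$. As $b_1(\Gamma)=2$, we get $H_1(\Gamma)=\Z^2$. Thus $H_k(M)\cong\Z$ in both cases.

A homologically non-trivial $k$-cycle in $M$ therefore has as preimage a cycle with non-zero invariant class in $M_\ell$. The invariant classes are the multiples of $[\Sp^1\times\Sp^q]$, since $\gamma_1$ reverses the classes $[\Sp^1_{\theta_i}\times\Sp^q]$. By \eqref{calib}, $\sys_k(M)\ge\ell/(4C)$. This proves Theorem \ref{sharp}. \qed

\appendix
\section{Curvature of doubly warped products}\label{app}

\begin{lma}\label{warp}
Let $q=k-1\ge3$, $p\ge0$, $s<0$ and $t=(1-ps)/q$. Let $(B,g_B)$ be a surface with $K_B+\cD_a^B\psi\ge\kappa>0$, where $a\ge a(s)$ as in \eqref{as}. Suppose that $e^{t\psi}(|K_B|+|\nabla^2\psi|+|\nabla\psi|^2)$ is bounded. Then, for small $\delta>0$, the metric
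\[
g_B+e^{2s\psi}g_{\T^p}+\delta^2e^{2t\psi}g_{\Sp^q}
\]
satisfies $\cC\ge\kappa/2$.
\end{lma}

\begin{proof}
The warped product formulas and $ps+qt=1$ give
\begin{align*}
\cC(T\Sp^q)&=K_B-\Delta\psi-\Big(\tfrac{p(p+1)}2s^2+qt^2+pqst\Big)|\nabla\psi|^2\\
&=K_B+\cD^B_{a(s)}\psi\ge\kappa.
\end{align*}
In an adapted orthonormal frame, the curvature tensor is $\Lambda R_S+E$. Here $\Lambda=\delta^{-2}e^{-2t\psi}$, the tensor $R_S$ has constant curvature one on $T\Sp^q$ and vanishes on the other factors, and $|E|\le C(|K_B|+|\nabla^2\psi|+|\nabla\psi|^2)$.

For a $q$-plane $P$, let $\lambda_1,\dots,\lambda_q\in[0,1]$ be the squared cosines of its principal angles with $T\Sp^q$, and put $d^2=\sum(1-\lambda_i)$. The tensor $R_S$ contributes
\[
\sum_{i<j}(1-\lambda_i\lambda_j)\ge\frac{q-1}2\,d^2\ge d^2
\]
to $\cC(P)$. The contribution of $E$ differs from $\cC(T\Sp^q)$ by at most $C|E|d$. Therefore
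\[
\cC(P)\ge\kappa+\Lambda d^2-C|E|d\ge\kappa-C^2\delta^2e^{2t\psi}|E|^2,
\]
which is at least $\kappa/2$ for small $\delta$.
\end{proof}

\end{document}
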